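\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rfr}{\mathfrak{R}}
\newcommand{\Reals}{\mathbf{R}}
\newcommand{\Complex}{\mathbf{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Spectral shift from a planar measure]{Higher order spectral shift\\ from a positive planar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

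\begin{abstract}
We give a short proof of the theorem of K.~Dykema and A.~Skripka on the existence, absolute continuity and recursive computation of higher order spectral shift measures for Hilbert--Schmidt perturbations. All orders are read off from one positive measure on the plane by the scalar Taylor formula. That measure comes from a Herglotz function and a recursion for power sums of eigenvalues. The same argument covers every semi-finite von Neumann algebra and unbounded initial operators, and it gives the bound $\tau(|V|^p)/p!$ conjectured by L.~S.~Koplienko.
\end{abstract}

\maketitle

\section{Introduction}

Fix a von Neumann algebra $\Mcal$ on a separable Hilbert space $\Hcal$, together with a normal faithful semi-finite trace $\tau$. The basic example is $\BH$ with its usual trace. For a self-adjoint operator $H_0$ affiliated with $\Mcal$ and a perturbation $V=V^*\in\Mcal$, consider the Taylor remainder
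\[
R_{p,H_0,V}(f)=f(H_0+V)-\sum_{j=0}^{p-1}\frac1{j!}\frac{d^j}{dx^j}\bigg|_{x=0}f(H_0+xV).
\]
A spectral shift measure of order $p$ is a finite measure $\nu_p$ on $\Reals$ such that
\begin{equation}\label{eq:tr}
\tau[R_{p,H_0,V}(f)]=\int_\Reals f^{(p)}(t)\,d\nu_p(t)
\end{equation}
for all sufficiently regular $f$.

Such measures were found by M.~G.~Krein \cite{Krein} for $p=1$ and trace class $V$, and by L.~S.~Koplienko \cite{Kop} for $p=2$ and Hilbert--Schmidt $V$. Koplienko also asserted \eqref{eq:tr} for $p\geq3$, $V$ in the Schatten $p$-class and bounded rational $f$, with total variation at most $\tau(|V|^p)/p!$. Dykema and Skripka \cite{DS} showed that his argument fails, and proved \eqref{eq:tr} for Hilbert--Schmidt $V$. Their main theorem \cite[Theorem 5.1]{DS} treats $\Mcal=\BH$ and bounds the total variation by $\norm{V}_2^p/p!$. Two companion results treat a general $\Mcal$ when $p\in\{2,3\}$ \cite[Theorem 5.2]{DS} and when $H_0$ and $V$ are free \cite[Theorem 5.6]{DS}. For bounded $H_0$ they also proved that $\nu_p$ has a density, and computed it recursively.

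The proof in \cite{DS} integrates divided differences against multiple spectral measures and obtains $\nu_p$ by duality. Runge's and Helly's theorems then enlarge the classes of functions and operators. The density is found by analyzing repeated antiderivatives of Cauchy transforms, in an induction that starts from Koplienko's theorem. The case distinctions arise because multiple spectral measures can have infinite variation. Skripka later obtained the density for unbounded $H_0$ \cite{S1} and reworked the proof \cite{S2}, again by means of these measures. D.~Potapov, A.~Skripka and F.~Sukochev \cite{PSS} reached the whole Schatten $p$-class, with an unspecified constant in place of $1/p!$, through difficult estimates for multiple operator integrals.

We take a different route. We construct one finite positive measure $\rho$ on $\Reals^2$, independent of $p$, for which
\begin{equation}\label{eq:intro}
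\tau[R_{p,H_0,V}(f)]=\int_{\Reals^2}\Big(f''(\la+v)-\sum_{j=0}^{p-3}\frac{v^j}{j!}f^{(j+2)}(\la)\Big)\,d\rho(\la,v),\qquad p\geq2.
\end{equation}
The integrand is a Taylor remainder of the scalar function $f''$. For $p\geq3$, the existence of $\nu_p$, its density, its norm and the recursion in $p$ thus become matters of calculus, with no case distinctions and no appeal to lower order theorems.

For matrices, $\rho$ arises as follows. Given $\im z>0$ and $v\in\Reals$, let $F_k(z,v)$ be the sum of the $k$th powers of those eigenvalues of $(z-H_0)^{-1}(V-v)$ that lie in the lower half-plane. Since $\im F_1\leq0$, the function $F_1(\cdot,v)$ is the Cauchy transform of a positive measure. For $v>0$, this is the slice of $\rho$ at height $v$. Differentiation under the trace gives
\begin{equation}\label{eq:rec}
\frac1{k+1}\,\frac{\partial F_{k+1}}{\partial v}=\frac1k\,\frac{\partial F_k}{\partial z},
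\end{equation}
and integrating \eqref{eq:rec} in $v$ leads to \eqref{eq:intro}.

The positivity used here comes from work on the Bessis--Moussa--Villani conjecture, which was proved by H.~Stahl \cite{Stahl}. O.~Hein\"avaara \cite{Hei} attached a positive planar measure to a pair of Hermitian matrices, and C.~Pradhan and A.~Skripka \cite{PS} subsequently established positivity properties of higher order spectral shift functions. The function $F_1$ and its Herglotz representation are due to T.~H.~Dinh, C.~T.~Le and T.~D.~Vuong \cite[Lemma 3.2]{DLV} for matrices, and to L.~P\u{a}unescu, F.~R\u{a}dulescu and A.~Thom \cite[Proposition 3.2]{PRT} for finite algebras. The closest results to \eqref{eq:intro} are \cite[Theorem 3.1]{DLV} and a theorem of Dinh, M.~T.~Ho and Le \cite[Theorem 8]{DHL}. They concern bounded operators and finite traces, and represent the loss of trace under pinching by a planar measure. That measure is $\rho$ with the contribution of the pinched pair removed. What we add is the recursion \eqref{eq:rec}, which replaces the boundary value analysis and moment computations of those papers, and the derivation of the spectral shift functions from $\rho$. The part of their work that we need is reproved in Lemmas \ref{lem:sign} and \ref{lem:herglotz}.

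Sections \ref{sec:rem} and \ref{sec:mm} contain standard preliminaries. The second of them serves only to put the recursion into the form used in \cite{DS}. The results are stated in section \ref{sec:main}, the measure $\rho$ is constructed in section \ref{sec:rho}, and the main theorem is deduced in section \ref{sec:ssf}. Section \ref{sec:more} treats $p=2$ and Schatten class perturbations.

We write $\norm{W}_p=\tau(|W|^p)^{1/p}$ and $\Lc_p=\{W\in\Mcal:\norm{W}_p<\infty\}$, and $E_H$ for the spectral measure of $H$. Unless stated otherwise, $V=V^*\in\Lc_2$ and $p\geq2$. We put $e_t(\la)=e^{\ii t\la}$ and $f_z(\la)=(z-\la)^{-1}$. The class $\Wc_p$ consists of the functions $f=\int_\Reals e_t\,d\mu(t)$ with $\int(1+|t|^p)\,d|\mu|(t)<\infty$, that is, those for which $f,f',\dots,f^{(p)}$ are Fourier transforms of finite measures. It contains $C_c^\infty(\Reals)$ and the bounded elements of $\Rfr$, the set of rational functions without real poles. Finally, for nonreal $z$,
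\[
G=G(z)=(z-H_0)^{-1},\qquad T_k(z)=\tau\big[(GV)^k\big]\quad(k\geq2).
\]

\section{Taylor remainders of exponentials and resolvents}\label{sec:rem}

Two elementary facts will be used several times.
\begin{itemize}
\item[(A)] If a bounded sequence $A_n\in\Mcal$ tends strongly to $A$ and $W\in\Lc_2$, then $\norm{(A_n-A)W}_2\to0$. This holds because $\tau$ is normal.
\item[(B)] A product of two or more factors, each bounded in $\norm{\cdot}$ and convergent in $\norm{\cdot}_2$, converges in $\norm{\cdot}_1$. This follows by telescoping and the Cauchy--Schwarz inequality.
\end{itemize}
Let $\Sigma_j=\{s\in[0,1]^{j+1}:s_0+\dots+s_j=1\}$, with the measure $ds=ds_1\dots ds_j$ of mass $1/j!$. The next lemma is well known (cf.\ \cite[Section 3]{DS}).

\begin{lemma}\label{lem:exp}
The function $t\mapsto\tau[R_{p,H_0,V}(e_t)]$ is continuous, with modulus at most $|t|^p\norm{V}_2^2\norm{V}^{p-2}/p!$. If $f=\int e_t\,d\mu(t)\in\Wc_p$, then $R_{p,H_0,V}(f)\in\Lc_1$ and
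\[
\tau[R_{p,H_0,V}(f)]=\int_\Reals\tau[R_{p,H_0,V}(e_t)]\,d\mu(t).
\]
\end{lemma}

\begin{proof}
Iterating Duhamel's formula expands $e_t(H_0+xV)$ in a power series in $x$ whose $j$th coefficient has norm at most $|t|^j\norm{V}^j/j!$. It also gives
\[
R_{p,H_0,V}(e_t)=(\ii t)^p\int_{\Sigma_p}e^{\ii s_0t(H_0+V)}Ve^{\ii s_1tH_0}V\cdots Ve^{\ii s_ptH_0}\,ds.
\]
The same bounds hold for the expansion about any real $x$. Hence we may differentiate under $\int d\mu$, and $R_{p,H_0,V}(f)=\int R_{p,H_0,V}(e_t)\,d\mu(t)$. By (A) and (B), the integrand over $\Sigma_p$ is $\norm{\cdot}_1$-continuous in $(s,t)$, and its trace norm is at most $\norm{V}_2^2\norm{V}^{p-2}$. So both integrals converge in $\norm{\cdot}_1$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $\nu_p$ be a finite measure such that
\[
\int_\Reals f_z^{(p)}\,d\nu_p=-\sum_{k\geq p}\frac1kT_k'(z)\qquad\text{for }|\im z|>\norm{V}.
\]
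Then \eqref{eq:tr} holds for every $f\in\Wc_p$.
\end{lemma}

\begin{proof}
For these $z$, the Neumann series gives $R_{p,H_0,V}(f_z)=\sum_{k\geq p}(GV)^kG$, with convergence in $\norm{\cdot}_1$. Also $T_k'=-k\,\tau[(GV)^kG]$ by cyclicity. So the hypothesis is \eqref{eq:tr} for $f_z$.

Let $\delta(t)$ be the difference of the two sides of \eqref{eq:tr} for $f=e_t$. By Lemma \ref{lem:exp}, $\delta$ is continuous and $O(|t|^p)$, and the difference for $f=\int e_t\,d\mu(t)$ is $\int\delta\,d\mu$. We have $f_z=\ii\int_0^\infty e^{-\ii zt}e_t\,dt$ for $\im z<0$ and $f_z=-\ii\int_{-\infty}^0e^{-\ii zt}e_t\,dt$ for $\im z>0$. Thus the Laplace transforms of $\delta$ on both half-lines vanish, and $\delta=0$.
\end{proof}

\section{Divided differences and multiple spectral measures}\label{sec:mm}

The recursion of \cite{DS} is written in terms of the set function
\[
m_k(A_1\times\dots\times A_k)=\tau\big[E_{H_0}(A_1)V\cdots E_{H_0}(A_k)V\big].
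\]
We recall why it defines a measure in the cases considered there (see \cite{Pavlov,BS} and \cite[Section 4]{DS}).

\begin{lemma}\label{lem:m}
Let $k\geq2$. Then $m_k$ extends to a complex Borel measure on $\Reals^k$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Mcal=\BH$ with the usual trace;
\item[(b)] $k=2$;
\item[(c)] $\tau(I)=1$ and $V$ is free from the spectral projections of $H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Realize $H_0$ as multiplication by $h$ on a space $L^2(\Omega)$, and let $K\in L^2(\Omega^2)$ be the kernel of $V$. The function $K(x_1,x_2)\cdots K(x_k,x_1)$ is integrable on $\Omega^k$, since $|K|$ is also a Hilbert--Schmidt kernel. Push it forward by $h\times\dots\times h$.

(b) Left and right multiplication by $E_{H_0}(\cdot)$ are commuting spectral measures on $L_2(\Mcal,\tau)$. Evaluate their joint spectral measure at the vector $V$.

(c) By the moment--cumulant formula \cite[Theorem 14.4]{NS}, $m_k(A_1\times\dots\times A_k)$ is a linear combination, with coefficients depending only on $V$, of the products $\prod_{B\in\pi}\tau[E_{H_0}(\bigcap_{j\in B}A_j)]$ over noncrossing partitions $\pi$. Each such product defines a probability measure.
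\end{proof}

Let $\Delta^{(k-1)}_{\la_1,\dots,\la_k}(g)$ be the divided difference of $g$ at the nodes $\la_1,\dots,\la_k$. The Hermite--Genocchi formula \cite[Section 4.7]{DL} states that, for $g\in C^{k-1}(\Reals)$,
\begin{equation}\label{eq:HG}
\Delta^{(k-1)}_{\la_1,\dots,\la_k}(g)=\int_{\Sigma_{k-1}}g^{(k-1)}(s_0\la_1+\dots+s_{k-1}\la_k)\,ds.
\end{equation}
By mollification, it also holds for $g(\la)=(\la-t)_+^{k-1}$ when $t$ is not a node.

\begin{lemma}\label{lem:spline}
Let $k\geq2$, and suppose that $m_k$ extends to a complex measure. If $\omega$ is a finite measure with $T_k(z)=\int(z-\la)^{-k}\,d\omega(\la)$ for all nonreal $z$, then for a.e.\ $t$,
\[
\omega((t,\infty))=\int_{\Reals^k}\Delta^{(k-1)}_{\la_1,\dots,\la_k}\big((\la-t)_+^{k-1}\big)\,dm_k.
\]
\end{lemma}

\begin{proof}
Let $\omega'$ be the image of $(k-1)!\,ds\,dm_k$ under the map $s_0\la_1+\dots+s_{k-1}\la_k$. The divided difference of $f_z$ is $\prod_j(z-\la_j)^{-1}$, and its integral against $m_k$ is $T_k(z)$. So \eqref{eq:HG} gives $T_k(z)=\int(z-\la)^{-k}\,d\omega'(\la)$. The Cauchy transforms of $\omega$ and $\omega'$ therefore have the same $(k-1)$st derivative, and both vanish at $\pm\ii\infty$. Hence $\omega=\omega'$. Now apply \eqref{eq:HG} to $(\la-t)_+^{k-1}$. For all but countably many $t$, the set where $t$ is a node is $|m_k|$-null.
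\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $H_0=H_0^*$ be affiliated with $\Mcal$, let $V=V^*\in\Lc_2$, and let $p\geq3$.

\noindent{\rm(i)} Exactly one finite measure $\nu_p$ satisfies \eqref{eq:tr} for all $f\in\Wc_p$. It has a real density $\eta_p$, which is non-negative for even $p$, and
\[
\int_\Reals|\eta_p(t)|\,dt\leq\frac{\tau(|V|^p)}{p!}.
\]
{\rm(ii)} If $H_0$ is bounded and $\sigma(H_0)\cup\sigma(H_0+V)\subset[a,b]$, then $\nu_p$ is supported in $[a,b]$, and \eqref{eq:tr} holds for $f\in\Rfr$ as well.

\noindent{\rm(iii)} If $m_{p-1}$ extends to a complex measure, then for a.e.\ $t$,
\begin{align}\label{eq:star}
\eta_p(t)={}&\frac{\tau(V^{p-1})}{(p-1)!}-\nu_{p-1}((-\infty,t])\\
&-\frac1{(p-1)!}\int_{\Reals^{p-1}}\Delta^{(p-2)}_{\la_1,\dots,\la_{p-1}}\big((\la-t)_+^{p-2}\big)\,dm_{p-1}.\nonumber
\end{align}
\end{thm}

\begin{thm}\label{thm:two}
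Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} hold for $p=2$. If $V\in\Lc_1$, then \eqref{eq:star} also holds for $p=2$, where $\nu_1$ is Krein's measure and $(\la-t)_+^0$ is the indicator of $\{\la>t\}$.
\end{thm}

\begin{remark}
For the usual trace on $\BH$ we have $\tau(|V|^p)\leq\norm{V}_2^p$. In view of Lemma \ref{lem:m}(a), Theorem \ref{thm:main} therefore contains \cite[Theorem 5.1]{DS}. By Lemma \ref{lem:m}(b) and (c), the two theorems above also contain \cite[Theorems 5.2 and 5.6]{DS}, with uniqueness understood among finite measures.
\end{remark}

\begin{cor}\label{cor:kop}
Let $p\geq3$ and $V=V^*\in\Lc_p$. There is a real measure $\nu_p$ of total variation at most $\tau(|V|^p)/p!$ that satisfies \eqref{eq:tr} for all bounded $f\in\Rfr$.
\end{cor}

\section{Recursive formulas for power sums}\label{sec:rho}

\begin{defi}
A finite positive measure $\rho$ on the strip $\Reals\times[-\norm{V},\norm{V}]$ \emph{represents} the pair $(H_0,V)$ if, for all $k\geq2$ and all nonreal $z$,
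\begin{equation}\label{eq:key}
T_k(z)=k(k-1)\int\frac{v^{k-2}}{(z-\la)^k}\,d\rho(\la,v).
\end{equation}
\end{defi}

\begin{thm}\label{thm:rho}
Every pair $(H_0,V)$ with $H_0=H_0^*$ affiliated with $\Mcal$ and $V=V^*\in\Lc_2$ has a representing measure.
\end{thm}

We begin with a consequence of \eqref{eq:key}.

\begin{lemma}\label{lem:marg}
If $\rho$ represents $(H_0,V)$, then its $v$-marginal is absolutely continuous, and for $k\geq2$,
\begin{equation}\label{eq:mom}
k(k-1)\int v^{k-2}\,d\rho=\tau(V^k),\qquad k(k-1)\int|v|^{k-2}\,d\rho=\tau(|V|^k).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:key} by $z^k$ and let $z=\ii y\to\ii\infty$. Since $zG\to I$ strongly and boundedly, (A) and (B) give the first identity. Next, consider the density equal to $\tau[(V-v)_+]$ for $v>0$ and to $\tau[(v-V)_+]$ for $v<0$. It satisfies both identities, because $k(k-1)\int_0^\infty v^{k-2}(u-v)_+\,dv=u_+^k$. A compactly supported measure is determined by its moments, so this is the density of the marginal.
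\end{proof}

The next lemma is obvious for matrices. In general it goes back to Fuglede and Kadison \cite{FK}. The proof by Lyapunov's equation is as in \cite[Lemma 3.1]{PRT}.

\begin{lemma}\label{lem:sign}
Let $\tau(I)<\infty$. If $Y\in\Mcal$ has spectrum in $\{\im\zeta\leq0\}$, then $\im\tau(Y)\leq0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the spectrum of $S=-\ii Y-\varepsilon$ lies in the open left half-plane. Hence $Q=\int_0^\infty e^{uS^*}e^{uS}\,du$ converges to a positive invertible element with $S^*Q+QS=-I$. Multiplying by $Q^{-1}$ and taking traces gives $2\re\tau(S)=-\tau(Q^{-1})\leq0$. Let $\varepsilon\to0$.
\end{proof}

In the following two lemmas, \emph{$\tau(I)<\infty$, $H_0$ is bounded, and $V$ has finite spectrum}. For $\im z>0$ and $v\in\Reals$, put $X=G(z)(V-v)$. For $\zeta\neq0$,
\[
\zeta-X=\zeta\,G(z)\big[z-H_0+\zeta^{-1}(v-V)\big].
\]
The operator in brackets has imaginary part at least $\im z$ in two cases: when $\zeta$ is real, and when $\im\zeta<0$ and $v>\norm{V}$. In both cases $\zeta-X$ is invertible, and
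\begin{equation}\label{eq:bound}
\norm{(\zeta-X)^{-1}}\leq\frac{\norm{z-H_0}}{|\zeta|\im z}.
\end{equation}
Let $\Gamma$ be the positively oriented boundary of a half-disc $\{|\zeta|<r,\ \im\zeta<0\}$ with $r>\norm{X}$, and define
\begin{equation}\label{eq:F}
F_k(z,v)=\frac1{2\pi\ii}\int_\Gamma\zeta^k\,\tau\big[(\zeta-X)^{-1}\big]\,d\zeta,\qquad k\geq1.
\end{equation}
By \eqref{eq:bound}, the integrand is bounded, locally uniformly in $(z,v)$. So $F_k$ is jointly continuous and is holomorphic in $z$.

If $v\notin\sigma(V)$, then $X$ is invertible and hence has no real spectrum. In that case $F_k=\tau(X^kP)$, where $P$ is the Riesz idempotent of $X$ for the lower half-plane. If $v>\norm{V}$, then $P=0$ and $F_k=0$.

\begin{lemma}[cf.\ \cite{DLV,PRT}]\label{lem:herglotz}
For $v\notin\sigma(V)$ there is a positive measure $\rho_v$ of mass $\tau[(V-v)_+]$ such that
\[
F_1(z,v)=\int_\Reals\frac{d\rho_v(\la)}{z-\la},\qquad\im z>0.
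\]
\end{lemma}

\begin{proof}
The spectrum of $XP$ lies in the closed lower half-plane, so $\im F_1\leq0$ by Lemma \ref{lem:sign}. For $z=\ii y$ and $y\to+\infty$, we have $yX\to-\ii(V-v)$ in norm. The limit has no real spectrum, so $P\to E_V((v,\infty))$ in norm, and $\ii yF_1(\ii y,v)\to\tau[(V-v)_+]$. By the Herglotz theorem \cite[Section 59]{AG}, a holomorphic function $F$ on the upper half-plane with $\im F\leq0$ and $\ii yF(\ii y)\to c$ is the Cauchy transform of a positive measure of mass $c$.
\end{proof}

The map $v\mapsto\rho_v$ is weak$^*$ continuous off $\sigma(V)$. Indeed, $F_1$ is continuous, the masses are locally bounded, and the functions $f_z$ span a dense subspace of $C_0(\Reals)$. In particular, $d\rho_v(\la)\,dv$ is a well-defined measure.

\begin{lemma}\label{lem:rec}
For $k\geq2$, $\im z>0$ and $v\in\Reals$,
\begin{equation}\label{eq:Fk}
F_k(z,v)=k(k-1)\int_v^\infty(w-v)^{k-2}\int_\Reals\frac{d\rho_w(\la)}{(z-\la)^k}\,dw.
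\end{equation}
\end{lemma}

\begin{proof}
Let $v\notin\sigma(V)$ and $k\geq1$, and let $\partial$ denote either partial derivative. Since $\partial\,\tau[(\zeta-X)^{-1}]=\tau[(\zeta-X)^{-2}\partial X]$, formula \eqref{eq:F} gives $\partial F_k=k\,\tau[X^{k-1}P\,\partial X]$. Now $\partial_zX=-GX$ and $\partial_vX=-G$. Therefore
\[
\frac1{k+1}\,\partial_vF_{k+1}=-\tau\big[X^kPG\big]=\frac1k\,\partial_zF_k,
\]
which is \eqref{eq:rec}. The exceptional set $\sigma(V)$ is finite, $F_{k+1}$ and $\partial_zF_k$ are continuous, and both vanish for $v>\norm{V}$. Hence, for every $v$,
\[
F_{k+1}(z,v)=-\frac{k+1}k\int_v^\infty\partial_zF_k(z,w)\,dw.
\]
For $k=1$, this and Lemma \ref{lem:herglotz} give \eqref{eq:Fk} for $F_2$. Induction on $k$ and Fubini's theorem give the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
{\it Step 1.} Let $\tau(I)<\infty$, let $H_0$ be bounded, and let $V$ have finite spectrum. Denote by $\widetilde F_k$ and $\widetilde\rho_v$ the objects built from $-V$. Take $v=0$, so that $X=GV$. The substitution $\zeta\mapsto-\zeta$ shows that $(-1)^k\widetilde F_k(z,0)$ is the integral \eqref{eq:F} taken around the upper half-disc. The two half-discs make up a disc containing the spectrum of $X$, so
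\[
T_k(z)=F_k(z,0)+(-1)^k\widetilde F_k(z,0).
\]
Define $\rho$ as $d\rho_v(\la)\,dv$ on $\{v>0\}$ and as $d\widetilde\rho_{-v}(\la)\,dv$ on $\{v<0\}$. Lemma \ref{lem:rec} gives \eqref{eq:key} for $\im z>0$, and complex conjugation gives it for $\im z<0$.

{\it Step 2.} Suppose that $\rho^{(n)}$ represents $(H_n,V_n)$, where $\norm{V_n}\leq\norm{V}$, $\norm{V_n-V}_2\to0$, and $H_n\to H_0$ in the strong resolvent sense. By (A) and (B), the left sides of \eqref{eq:key} converge to $T_k(z)$. By \eqref{eq:mom}, the masses of $\rho^{(n)}$ equal $\norm{V_n}_2^2/2$, so they are bounded. The integrand in \eqref{eq:key} vanishes at infinity on the strip. Thus any weak$^*$ limit point of $\rho^{(n)}$ represents $(H_0,V)$.

{\it Step 3.} We apply Step 2 three times. Uniform approximation of $V$ by step functions of $V$ removes the assumption of finite spectrum. Next, choose projections $P_n\uparrow I$ of finite trace. For bounded $H_0$, the pairs $(P_nH_0P_n,P_nVP_n)$ lie in the finite algebras $P_n\Mcal P_n$, and their functions $T_k$ are the same whether computed there or in $\Mcal$. By (A) they converge to $(H_0,V)$ as required, which removes the assumption $\tau(I)<\infty$. Finally, the operators $H_n=H_0E_{H_0}([-n,n])$ remove the assumption that $H_0$ is bounded.
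\end{proof}

\begin{remark}
When $\Mcal=\BH$, the corners $P_n\Mcal P_n$ are matrix algebras. Lemma \ref{lem:sign} and the first approximation in Step 3 are then unnecessary.
\end{remark}

\section{Spectral shift functions via the planar measure}\label{sec:ssf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be any measure representing $(H_0,V)$. We allow $p=2$ in Steps 1 and 2.

{\it Step 1. Existence.} Let $\nu_2$ be the image of $\rho$ under $(\la,v)\mapsto\la+v$. For $p\geq3$, put $d\nu_p=\eta_p\,dt$, where
\begin{equation}\label{eq:eta}
\eta_p(t)=\int\frac{(\la+v-t)^{p-3}}{(p-3)!}\big(\chi_{\{t<\la+v\}}-\chi_{\{t<\la\}}\big)\,d\rho(\la,v).
\end{equation}
As a function of $t$, the integrand lives between $\la$ and $\la+v$, has the sign of $v^p$, and has $L^1$-norm $|v|^{p-2}/(p-2)!$. So $\eta_p$ is real, it is non-negative for even $p$, and \eqref{eq:mom} gives $\int|\eta_p|\,dt\leq\tau(|V|^p)/p!$. Likewise $\nu_2\geq0$ has mass $\tau(V^2)/2$.

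Taylor's formula with integral remainder, applied to $f''$, gives
\begin{equation}\label{eq:taylor}
\int_\Reals f^{(p)}\,d\nu_p=\int\Big(f''(\la+v)-\sum_{j=0}^{p-3}\frac{v^j}{j!}f^{(j+2)}(\la)\Big)\,d\rho(\la,v),\qquad f\in\Wc_p.
\end{equation}
For $f=f_z$ with $|\im z|>\norm{V}$, the integrand is the uniformly convergent series
\[
\sum_{k\geq p}k(k-1)\frac{v^{k-2}}{(z-\la)^{k+1}}.
\]
By \eqref{eq:key}, its integral is $-\sum_{k\geq p}T_k'(z)/k$. Lemma \ref{lem:res} now yields \eqref{eq:tr}, and with it \eqref{eq:intro}, for all $f\in\Wc_p$.

{\it Step 2. Uniqueness and support.} Let $J$ be $\Reals$ or an open half-line. A finite measure that annihilates $f^{(p)}$ for all $f\in C_c^\infty(J)$ has a polynomial density on $J$, and so vanishes there. Taking $J=\Reals$ proves uniqueness and completes (i).

Under the hypotheses of (ii), let $f\in C_c^\infty(\Reals\setminus[a,b])$. Then $f(H_0+xV)=0$ for $x=1$ and for $x$ near $0$, so $R_{p,H_0,V}(f)=0$. Hence $\nu_p$ vanishes outside $[a,b]$. If $f\in\Rfr$, multiplying it by a $C_c^\infty$ function equal to $1$ near $[a,b]$ changes neither side of \eqref{eq:tr}. This proves (ii).

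{\it Step 3. The recursion.} For $k\geq2$, let $\omega_k$ be the $\la$-marginal of $k(k-1)v^{k-2}\rho$. Subtracting \eqref{eq:taylor} for $p$ from \eqref{eq:taylor} for $p-1$ gives, for $f\in C_c^\infty(\Reals)$,
\begin{equation}\label{eq:diff}
\int f^{(p-1)}\,d\nu_{p-1}-\int f^{(p)}\eta_p\,dt=\frac1{(p-1)!}\int f^{(p-1)}\,d\omega_{p-1}.
\end{equation}
Put
\[
\Phi(t)=\frac{\omega_{p-1}((-\infty,t])}{(p-1)!}-\nu_{p-1}((-\infty,t]).
\]
Integration by parts turns \eqref{eq:diff} into $\int f^{(p)}(\eta_p-\Phi)\,dt=0$, so $\eta_p-\Phi$ is a.e.\ a polynomial. Since $\eta_p$ is integrable and $\Phi(t)\to0$ as $t\to-\infty$, this polynomial is zero.

Finally, $\omega_{p-1}(\Reals)=\tau(V^{p-1})$ by \eqref{eq:mom}, and \eqref{eq:key} shows that Lemma \ref{lem:spline} applies to $\omega_{p-1}$. Hence $\Phi$ agrees a.e.\ with the right side of \eqref{eq:star}.
\end{proof}

\section{The second order and Schatten class perturbations}\label{sec:more}

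\begin{proof}[Proof of Theorem \ref{thm:two}]
After Steps 1 and 2 of section \ref{sec:ssf}, only the absolute continuity of $\nu_2$ and \eqref{eq:star} remain.

The image of $x^2\rho$ under $(\la,v)\mapsto(\la,xv)$ represents $(H_0,xV)$. So, for fixed $t\neq0$, formula \eqref{eq:intro} gives
\[
\psi(x):=\tau[R_{2,H_0,xV}(e_t)]=-t^2x^2\int e^{\ii t(\la+xv)}\,d\rho.
\]
The second difference $\psi(1+h)+\psi(1-h)-2\psi(1)$ is the trace of
\[
R_{2,H_0+V,hV}(e_t)+R_{2,H_0+V,-hV}(e_t).
\]
Lemma \ref{lem:exp} therefore gives $|\psi''(1)|\leq t^2\norm{V}_2^2$, that is,
\[
\Big|\int(2+4\ii tv-t^2v^2)\,e^{\ii t(\la+v)}\,d\rho\Big|\leq\norm{V}_2^2.
\]
Consequently the image of $v^2\rho$ under $\la+v$ has Fourier transform $O(1/|t|)$. This transform lies in $L^2$, so the image is absolutely continuous. Since $\rho$ is positive and $\rho(\{v=0\})=0$ by Lemma \ref{lem:marg}, $\nu_2$ is absolutely continuous too.

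Now let $V\in\Lc_1$. Krein's measure is the finite measure $\nu_1$ with $\tau[f(H_0+V)-f(H_0)]=\int f'\,d\nu_1$ for $f\in C_c^\infty(\Reals)$ (see \cite{Krein}, and \cite{ADS} for general $\Mcal$). By Duhamel's formula and cyclicity,
\[
\tau\Big[\frac d{dx}\Big|_{x=0}f(H_0+xV)\Big]=\tau[f'(H_0)V]=\int f'\,dm_1.
\]
Thus \eqref{eq:diff} holds for $p=2$ with $\omega_1=m_1$. As before, $\eta_2=\Phi$, which is \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kop}]
The operators $V_n=VE_V(\{|v|>1/n\})$ belong to $\Lc_2$ and tend to $V$ in $\norm{\cdot}$ and in $\norm{\cdot}_p$. By Theorem \ref{thm:main}, their spectral shift measures are real and have total variation at most $\tau(|V|^p)/p!$. Let $\nu_p$ be a weak$^*$ limit point of these measures.

The resolvent identity gives $R_{p,H_0,V}(f_z)=(z-H_0-V)^{-1}(VG)^p$, and likewise for $V_n$. By H\"older's inequality, the traces of the remainders converge. Since $f_z^{(p)}\in C_0(\Reals)$, we obtain \eqref{eq:tr} for every $f_z$. Differentiation in $z$ and partial fractions extend it to all bounded $f\in\Rfr$.
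\end{proof}

\end{document}
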